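\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\Cs}{\cC_{\ka_1}^{\ka_2}}

\begin{document}

\title[Convex models for spaces of curves with constrained curvature]
{Convex models for spaces of curves with constrained curvature
in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the curves in the hyperbolic plane with prescribed initial and final
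unit tangents and with curvature in an interval $(\ka_1,\ka_2)$. Saldanha and
Z\"uhlke determined the homotopy type of this space when the interval is
contained in, or disjoint from, $[-1,1]$. We give a short proof of their theorem
which uses only calculus, by exhibiting a homeomorphism from each component onto
a convex set of functions. We also give a brief proof of their theorem that the
analogous spaces on a compact surface are nonempty.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix unit tangent vectors $u,v\in UT\Hh^2$ and bounds
$-\infty\le\ka_1<\ka_2\le+\infty$. We write $\Cs(u,v)$ for the space, with the
$C^\infty$ topology, of smooth immersions $\ga\colon[0,1]\to\Hh^2$ which have
unit tangent $u$ at time $0$, unit tangent $v$ at time $1$, and curvature in
$(\ka_1,\ka_2)$ at all times.

The unit tangent of such a curve traces a path from $u$ to $v$ in $UT\Hh^2$. To
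each homotopy class of paths from $u$ to $v$ corresponds a \emph{canonical
subspace} of $\Cs(u,v)$, possibly empty, formed by the curves whose unit tangents
lie in that class. These subspaces are open and closed. The main theorem of
N.~Saldanha and P.~Z\"uhlke in \cite{SZ} is the following.

\begin{thmA}
Let $u,v\in UT\Hh^2$ and $\ka_1<\ka_2$.
\begin{enumerate}
\item[(a)] Suppose that $(\ka_1,\ka_2)\subset[-1,1]$. Then $\Cs(u,v)$ has at most
one nonempty canonical subspace, and it is either empty or contractible.
\item[(b)] Suppose that $(\ka_1,\ka_2)\cap[-1,1]=\emptyset$. Then $\Cs(u,v)$ has
infinitely many empty and infinitely many nonempty canonical subspaces, and each
nonempty one is contractible.
\end{enumerate}
\end{thmA}

Our purpose is to give a simple proof, which shows directly that \emph{every
nonempty canonical subspace is homeomorphic to a convex set}. The main new step
concerns (a). In suitable coordinates, the curves of $\Cs(u,v)$ are the
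increasing paths between opposite corners of a square which cut off a prescribed
weighted area. Without the area condition these paths form a convex set. A
one-parameter group of M\"obius maps acts on this set, and each orbit satisfies
the area condition exactly once.

For completeness we also prove the other principal result of \cite{SZ}, which is
independent of Theorem A. In it, the sign of the curvature refers to an
orientation chosen at the initial point and carried along the curve.

\begin{thmB}
Let $S$ be a compact connected Riemannian surface without boundary, orientable or
not, and let $\ka_1<\ka_2$. Any $u,v\in UTS$ are the initial and final unit
tangents of a smooth regular curve with curvature in $(\ka_1,\ka_2)$.
\end{thmB}

\subsection*{Related results}
The only earlier proof of (a) known to us is that of \cite[\S5]{SZ}, which adapts
a Euclidean argument from \cite[\S3]{SZflat}. There the curves are written as
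graphs in a ``Mercator'' model, after a study of normal translations and of
attainable regions. Their slopes are then deformed through a two-parameter family
of medians of five functions. This destroys smoothness, so the proof passes to
curves with $L^2$ curvature and returns by means of theorems on
infinite-dimensional manifolds. None of these tools is needed below.

We do keep two ideas from that proof: a translational symmetry turns one endpoint
condition into an integral constraint, and the constraint is restored by
monotonicity. Parametrizing a level set by adjusting a single monotone parameter
is a device also used by D.~Burghelea, N.~Saldanha and C.~Tomei \cite[\S5]{BST},
for potentials with prescribed monodromy.

The idea behind contractibility in (b), namely taking convex combinations in the
half-plane of curves parametrized by their argument, is due to \cite[\S4]{SZ}. It
was extended to hypersurfaces by Z\"uhlke \cite[\S2]{Z}, using the
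higher-dimensional form of \eqref{E:frenet} below. We only restate it in terms of
the classical support function. The gain is that nonemptiness then follows from
one interpolation formula, whereas \cite[\S2]{SZ} relies on openness of the
endpoint map, concatenation and smoothing.

As in \cite[\S6]{SZ}, Theorem B rests on invariance of the Liouville volume. We
use it through Poincar\'e recurrence, a method which is standard in control
theory and goes back to C.~Lobry \cite{Lobry}.

\subsection*{Outline of the sections}
The one geometric formula that we need is derived in \S\ref{S:basic}. Parts (b)
and (a) of Theorem A are proved in \S\ref{S:disjoint} and \S\ref{S:contained},
respectively. The last two sections are complements: \S\ref{S:finite} extends
Theorem A to curves of class $C^r$, and \S\ref{S:compact} proves Theorem B.

\section{Basic notation and formulas}\label{S:basic}

We use the half-plane model $H=\{x+iy:y>0\}$, with line element $|dz|/y$. For a
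regular curve $\ga=x+iy$ in $H$, let $\sigma>0$ be its Euclidean speed, $\theta$
a continuous argument of $\dot\ga$, and $\ka$ its hyperbolic curvature.

\begin{lem}[curvature in the half-plane]
Every smooth regular curve in $H$ satisfies
\begin{equation}\label{E:frenet}
\dot\ga=\sigma e^{i\theta},\qquad y\,\dot\theta=\sigma(\ka-\cos\theta).
\end{equation}
\end{lem}

\begin{proof}
The covariant acceleration of $\ga$ is $\ddot\ga+i\dot\ga^2/y$. Its hyperbolic
inner product with the unit normal $iye^{i\theta}$ equals
$\sigma\dot\theta/y+\sigma^2\cos\theta/y^2$. Dividing by the squared hyperbolic
speed $\sigma^2/y^2$ gives $\ka=y\dot\theta/\sigma+\cos\theta$.
\end{proof}

The path $(\ga,\theta)$ is a lift of the unit tangent of $\ga$ to the universal
cover $H\times\R$ of $UTH$. Hence the canonical subspaces are the sets
$\Cs(u,v;\tau)$ of curves with a given \emph{total turning}
$\tau=\theta(1)-\theta(0)$. Here $\tau$ ranges over a coset of $2\pi\mathbb Z$,
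whose elements are called \emph{valid}.

Isometries carry canonical subspaces homeomorphically onto canonical subspaces.
Those which preserve orientation preserve curvature and are transitive on $UTH$,
so we may place $u$ wherever we like. A reflection changes the sign of the
curvature, so in part (b) we may assume that $\ka_1\ge1$.

Finally, let
\[
\cD=\{f\in C^\infty[0,1]: f(0)=0,\ f(1)=1,\ \dot f>0\}.
\]
This is a convex set. Recall that composition of smooth maps on compact
intervals, and inversion in $\cD$, are continuous operations.

\section{The case of an interval disjoint from $[-1,1]$}\label{S:disjoint}

Part (b) of Theorem A follows from the next statement.

\begin{prp}\label{P:disjoint}
Let $\ka_1\ge1$, let $u$ be the vector $1$ based at $i$, and let $\tau$ be valid.
Then $\Cs(u,v;\tau)$ is empty if $\tau\le0$, homeomorphic to a convex set
\textup(possibly empty\textup) if $\tau>0$, and nonempty if $\tau$ is large
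enough.
\end{prp}

\begin{proof}
Take $\theta(0)=0$. Since $\ka>1$, \eqref{E:frenet} gives $\dot\theta>0$, which
excludes $\tau\le0$.

\smallskip
\emph{Convexity.} Let $\tau>0$. Each curve factors uniquely as
$\ga=\Gamma\circ(\tau f)$, where $f\in\cD$ and $\Gamma\colon[0,\tau]\to H$ is
parametrized by its argument $\theta$. Denote $d/d\theta$ by a prime. Any smooth
map $\Gamma\colon[0,\tau]\to\C$ can be written as $(q-ip)e^{i\theta}$ with $p,q$
real, and then $\Gamma'e^{-i\theta}=(q'+p)+i(q-p')$. So $\Gamma'$ is a real
multiple $\rho e^{i\theta}$ of $e^{i\theta}$ if and only if $q=p'$. In that case
\[
\Gamma=(p'-ip)e^{i\theta},\qquad \rho=p+p'',\qquad y=p'\sin\theta-p\cos\theta;
\]
$p$ is the Euclidean support function of $\Gamma$. Equation \eqref{E:frenet}
becomes
\[
\ka=h/\rho,\qquad\text{where}\quad
h=y+\rho\cos\theta=p'\sin\theta+p''\cos\theta .
\]
Let $z$ be the basepoint of $v$, and let $\cP_\tau$ be the set of all
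$p\in C^\infty[0,\tau]$ for which
\begin{equation}\label{E:linear}
\Gamma(0)=i,\qquad \Gamma(\tau)=z,\qquad \rho>0,\qquad \ka_1\rho<h<\ka_2\rho .
\end{equation}
(The last inequality is omitted if $\ka_2=+\infty$.) These conditions force
$\Gamma$ to lie in $H$, because $y>(\ka_1-\cos\theta)\rho\ge0$. Therefore
$\ga\mapsto(f,p)$ is a homeomorphism of $\Cs(u,v;\tau)$ onto
$\cD\times\cP_\tau$. As $\Gamma$, $\rho$ and $h$ are linear in $p$, this set is
convex.

\smallskip
\emph{Nonemptiness.} We pass slowly from a circle tangent to $u$ to a circle
tangent to $v$. Fix $k\in(\ka_1,\ka_2)$. For constants $\rho_j>0$ and
$x_j\in\R$ $(j=0,1)$, the function $p_j=\rho_j(1-k\cos\theta)+x_j\sin\theta$ has
$\rho=\rho_j$ and $h=k\rho_j$, and it describes the circle
\[
\Gamma_j(\theta)=x_j+\rho_j\sin\theta+i\rho_j(k-\cos\theta).
\]
Since $k>1$, the constants can be chosen so that $\Gamma_0(0)=i$ and
$\Gamma_1(\tau)=z$. By periodicity, one choice serves for all valid $\tau$. Take
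a smooth $\lambda\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$,
put $\lambda_\tau(\theta)=\lambda(\theta/\tau)$, and set
\[
p=(1-\lambda_\tau)p_0+\lambda_\tau p_1,\qquad
\bar\rho=(1-\lambda_\tau)\rho_0+\lambda_\tau\rho_1 .
\]
Then $p$ satisfies the two equations in \eqref{E:linear}. The $p_j$ and $p_j'$
are bounded on $\R$, while $\lambda_\tau'$ and $\lambda_\tau''$ are $O(1/\tau)$.
Hence
\[
\rho=\bar\rho+O(1/\tau)\quad\text{and}\quad h=k\bar\rho+O(1/\tau),
\]
uniformly on $[0,\tau]$. Since $\bar\rho\ge\min(\rho_0,\rho_1)>0$, the
inequalities in \eqref{E:linear} hold for all large $\tau$.
\end{proof}

\section{The case of an interval contained in $[-1,1]$}\label{S:contained}

A pair $(\xi,\eta)\in\cD^2$ is an increasing path from $(0,0)$ to $(1,1)$ in the
square $Q=[0,1]^2$. Given a continuous function $w>0$ on $Q$, the weighted area
below this path is
\[
A(\xi,\eta)=\int_0^1\Big(\int_0^{\eta(t)}w(\xi(t),s)\,ds\Big)\dot\xi(t)\,dt .
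\]
The function $A$ is continuous and takes values in $(0,W)$, where $W=\iint_Qw$.

\begin{lem}[paths with prescribed area]\label{L:area}
For every $m\in(0,W)$, the level set $A^{-1}(m)$ is homeomorphic to the nonempty
convex set $\Sigma=\{(\xi,\eta)\in\cD^2:\dot\eta(0)=1\}$.
\end{lem}

\begin{proof}
The M\"obius maps
\[
\phi_c(s)=\frac{cs}{1-s+cs}\qquad(c>0)
\]
belong to $\cD$ and satisfy $\phi_c\circ\phi_d=\phi_{cd}$ and $\dot\phi_c(0)=c$.
Let them act on $\cD^2$ by $(\xi,\eta)\mapsto(\xi,\phi_c\circ\eta)$. The orbit of
$(\xi,\eta)$ meets $\Sigma$ exactly once, at $c=1/\dot\eta(0)$.

For $0<s<1$, the number $\phi_c(s)$ increases strictly from $0$ to $1$ as $c$
runs over $(0,+\infty)$. So $A(\xi,\phi_c\circ\eta)$ increases strictly and
continuously, from $0$ to $W$ by dominated convergence. Thus the orbit also meets
$A^{-1}(m)$ exactly once, say at $c=c(\xi,\eta)$. This value is continuous in
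$(\xi,\eta)$, since $c_0<c(\xi,\eta)<c_1$ is equivalent to the open condition
\[
A(\xi,\phi_{c_0}\circ\eta)<m<A(\xi,\phi_{c_1}\circ\eta).
\]
Sliding along orbits therefore gives mutually inverse continuous maps between
$\Sigma$ and $A^{-1}(m)$.
\end{proof}

Part (a) of Theorem A follows from the next statement.

\begin{prp}\label{P:contained}
Let $(\ka_1,\ka_2)\subset[-1,1]$ and suppose that $\Cs(u,v)$ is nonempty. Then it
consists of a single canonical subspace and is homeomorphic to $\Sigma$.
\end{prp}

\begin{proof}
Let $u$ be the vector $-i$ based at $i$, and take $\theta(0)=-\pi/2$. As
$|\ka|<1$, \eqref{E:frenet} gives $\dot\theta<0$ whenever $\theta=0$, and
$\dot\theta>0$ whenever $\theta=-\pi$. Hence $\theta$ cannot reach either value
for a first time, and it stays in $(-\pi,0)$. In particular $\theta(1)$ is
determined by $v$, which proves the first assertion.

\smallskip
\emph{Curvature as a slope.} Put
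\[
a=\frac1y,\qquad b=\frac{\cos\theta}{y}.
\]
Then $(x,y,\theta)\mapsto(x,a,b)$ is a diffeomorphism of $H\times(-\pi,0)$ onto
$\R\times\Omega$, where $\Omega=\{(a,b):|b|<a\}$. By \eqref{E:frenet},
$\dot a=-\sigma\sin\theta/y^2$ and $\dot b=-\sigma\ka\sin\theta/y^2$, while
$\dot x=\sigma\cos\theta$. Thus
\begin{equation}\label{E:slope}
\dot a>0,\qquad \dot b=\ka\,\dot a,\qquad \dot x=G(a,b)\,\dot a,
\qquad\text{where}\quad G(a,b)=\frac{b}{a^2\sqrt{a^2-b^2}} .
\end{equation}
Conversely, take a path $(x,a,b)$ in $\R\times\Omega$ with $\dot a>0$ and
$\dot x=G\dot a$. The corresponding path $(\ga,\theta)$ satisfies
$\dot\ga=\sigma e^{i\theta}$ with $\sigma=-y^2\dot a/\sin\theta>0$. So $\ga$ is
regular with argument $\theta$, and its curvature is $\dot b/\dot a$ by
\eqref{E:slope}.

In these coordinates $u=(0,P_0)$, where $P_0=(1,0)$; write $v=(x_1,P_1)$. Since
$x$ is recovered from $(a,b)$ by integration, $\Cs(u,v)$ is homeomorphic to the
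space of smooth paths $\zeta=(a,b)\colon[0,1]\to\Omega$ from $P_0$ to $P_1$ such
that:
\begin{enumerate}
\item[(i)] $\dot\zeta$ is always a combination of $(1,\ka_1)$ and $(1,\ka_2)$
with positive coefficients;
\item[(ii)] $\int_\zeta G\,da=x_1$.
\end{enumerate}

\smallskip
\emph{The endpoint condition as an area.} One such path exists by hypothesis.
Integrating (i), we get $P_1-P_0=E_1+E_2$, where $E_j$ is a positive multiple of
$(1,\ka_j)$. Define
\[
L\colon Q\to\R^2,\qquad L(s_1,s_2)=P_0+s_1E_1+s_2E_2 .
\]
Because $|\ka_j|\le1$, we have $|b|\le a-1$ on the parallelogram $L(Q)$, so
$L(Q)\subset\Omega$. The paths in $\Omega$ from $P_0$ to $P_1$ which satisfy (i)
are therefore exactly the paths $\zeta=L(\xi,\eta)$ with $(\xi,\eta)\in\cD^2$.

Let $\zeta_-$ be the lower boundary of $L(Q)$, running from $P_0$ through
$P_0+E_1$ to $P_1$. Since $G_b=\partial G/\partial b=(a^2-b^2)^{-3/2}$, Green's
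theorem for the region between $\zeta_-$ and $\zeta$ gives
\[
\int_\zeta G\,da-\int_{\zeta_-}G\,da=A(\xi,\eta),
\qquad\text{with weight}\quad w=\det(E_1,E_2)\,(G_b\circ L)>0 .
\]
Thus (ii) says that $A(\xi,\eta)$ equals the constant
$m=x_1-\int_{\zeta_-}G\,da$. This level set is nonempty, so $m\in(0,W)$, and
Lemma \ref{L:area} applies.
\end{proof}

The proof of Theorem A is complete.

\begin{rmk}[homeomorphism type]
One also recovers the fact, noted in \cite{SZ}, that the nonempty canonical
subspaces in Theorem A are homeomorphic to $\ell^2$. Indeed, up to translation,
$\Sigma$ and each nonempty $\cD\times\cP_\tau$ are open convex neighborhoods of
$0$ in separable infinite-dimensional Fr\'echet spaces. If $g$ is the Minkowski
functional of such a neighborhood, then $e\mapsto e/(1-g(e))$ maps it
homeomorphically onto the whole space. By the Anderson--Kadec theorem
\cite[Ch.~VI]{BP}, every separable infinite-dimensional Fr\'echet space is
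homeomorphic to $\ell^2$.
\end{rmk}

\section{Curves of class $C^r$}\label{S:finite}

\begin{prp}
Theorem A also holds for $C^r$ curves with the $C^r$ topology, $2\le r<\infty$.
\end{prp}

\begin{proof}
Normalize as before, and let $\cC$ be a canonical subspace of $C^r$ curves. Let
$\cE$ be the space of $C^{r-1}$ paths $(\ga,\theta)$ in $H\times\R$, with the
$C^{r-1}$ topology, which have the corresponding endpoints and satisfy
\eqref{E:frenet} for some continuous functions $\sigma>0$ and
$\ka\in(\ka_1,\ka_2)$. The proofs of Propositions \ref{P:disjoint} and
\ref{P:contained} use only \eqref{E:frenet}. They apply unchanged to $\cE$ if the
functions in $\cD$ are taken of class $C^{r-1}$ and those in $\cP_\tau$ of class
$C^r$. (Note that $p$ is $C^r$ exactly when $p'-ip$ is $C^{r-1}$.)

There is a continuous inclusion $\iota\colon\cC\to\cE$. In the other direction,
given $(\ga,\theta)\in\cE$, let $\ell=\int_0^1\sigma$, let $f$ be the inverse of
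$t\mapsto\ell^{-1}\int_0^t\sigma$, and set $N(\ga,\theta)=\ga\circ f$. The
velocity of this curve is $\ell e^{i\theta\circ f}$, which is of class $C^{r-1}$
and varies continuously with $(\ga,\theta)$ in that class. So
$N\colon\cE\to\cC$ is continuous. For $\ga\in\cC$, the function $f$ is $C^r$ and
varies continuously with $\ga$, and
\[
(s,\ga)\mapsto\ga\circ\big((1-s)f+s\,\mathrm{id}\big)\qquad(s\in[0,1])
\]
is a homotopy from $N\circ\iota$ to the identity. Hence $\cC$ is empty if and
only if $\cE$ is, and it is contractible whenever $\cE$ is.
\end{proof}

\section{Curves on compact surfaces}\label{S:compact}

\begin{proof}[Proof of Theorem B]
After lifting to the orientation cover when $S$ is nonorientable, we may suppose
that $S$ is oriented compatibly with the choice made at the initial point. Fix
$k\in(\ka_1,\ka_2)$. For $w\in UTS$, let $\ga_w$ be the unit-speed curve of
constant curvature $k$ with $\dot\ga_w(0)=w$, and put $\psi_t(w)=\dot\ga_w(t)$.
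The generator of the flow $\psi$ is that of the geodesic flow plus $k$ times that
of the rotation of the fibers. Both preserve the Liouville volume, so $\psi$ does
too.

Write $w\prec w'$ if some smooth unit-speed curve leads from $w$ to $w'$ with
curvature in $(\ka_1,\ka_2)$ throughout and equal to $k$ near both ends. Such
curves concatenate smoothly, so $\prec$ is transitive. Clearly
$w\prec\psi_t(w)$ for $t>0$.

Fix $w$, and choose $\ell>0$ so that $\ga_w([-\ell,\ell])$ lies in a chart with
image $\R^2$. Let $I$ be $[0,\ell]$ or $[-\ell,0]$, and fix a smooth
$\lambda\colon I\to[0,1]$ equal to $0$ near the left end and to $1$ near the
right end. As $w',w''\to w$, the curve $(1-\lambda)\ga_{w'}+\lambda\ga_{w''}$,
formed in the chart, tends to $\ga_w|_I$ in the $C^2$ topology. For $w',w''$ in a
small open neighborhood $U$ of $w$, it is therefore regular with curvature in
$(\ka_1,\ka_2)$. Reparametrizing it by arc-length, we obtain
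\[
w'\prec\psi_\ell(w'')\quad\text{and}\quad\psi_{-\ell}(w')\prec w''
\qquad\text{for all }w',w''\in U .
\]
Since $UTS$ has finite volume, Poincar\'e recurrence provides $z\in U$ and
$T>2\ell$ with $\psi_T(z)\in U$. Then
\[
w'\prec\psi_\ell(z)\prec\psi_{T-\ell}(z)\prec w''
\qquad\text{for all }w',w''\in U .
\]
Thus $UTS$ is covered by open sets within which $\prec$ holds for every pair. As
$UTS$ is connected and $\prec$ is transitive, $u\prec v$ for all $u,v$.
\end{proof}

\end{document}
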